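\documentclass[a4paper,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\du}{{}^{*}\!}
\begin{document}
\title{\textbf{Uniform Super-Renormalizability of the Dirac Equation\\
in Torsion-Gravity with Dimension-Five Couplings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Dirac field in Einstein-Cartan gravity with all sixteen couplings of mass dimension $5$ between spinor bilinears and squared torsion. Non-minimal couplings are known to soften the torsional self-interaction at short distances, but the known examples fail when $\bar\psi\psi=0$, and those of dimension $5$ have a pole at finite density. We eliminate the $24$ components of torsion in closed form and remove both defects without raising the dimension: two parity-even terms turn the Hehl-Datta potential $\frac{3}{32}\rho^2$ into $\frac{3}{32}\rho^2/(1+\alpha^2\rho^2)$, where $\rho^2=(\bar\psi\psi)^2+(i\bar\psi\gamma_5\psi)^2$. The kinetic term then dominates at short distances for every solution, whatever its amplitude. We classify the models with this property in a twelve-parameter family, and we show that the tensor part of torsion is always needed. The result also holds non-perturbatively for the lattice-quantized field, in operator norm and uniformly in the cut-off. The cut-off can be removed without counterterms, and the limit is the free Dirac field, whereas in the minimal theory the canonically normalized field tends to zero.
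\end{abstract}
\maketitle

\section{Introduction}
The short-distance behaviour of a field theory is usually read from the mass dimensions of the terms in its Lagrangian. This can be misleading when some of the fields are auxiliary, because their elimination may bring a coupling of high dimension into a denominator. Torsion is such a field. With minimal coupling, its elimination gives the four-fermion interaction of Hehl and Datta \cite{HD}, which overwhelms the kinetic term at short distances; with non-minimal coupling, the interaction becomes a rational function of the spinor.

Fabbri, Vignolo and Carloni \cite{FVC} used this fact to obtain Dirac equations that are super-renormalizable, in the sense that the kinetic term alone survives when the spinor is scaled to short distances. Their argument was extended to additional potentials in \cite{VCF}, and to the effective limit of propagating torsion in \cite{F18}. In these works the suppression comes from a denominator that depends on a single bilinear, and it is lost where that bilinear vanishes; the exception is noted in \cite{F18}. Moreover, at dimension $5$ the denominator is linear, so it has a zero. Finally, the scaling is applied to the classical equation at a fixed value of the spinor, and gives no estimate for its solutions or for the quantized field.

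Here we overcome these three limitations. The mechanism rests on the fact that the curvature scalar is an indefinite quadratic form in torsion, so that mixing components of opposite sign produces a sum of squares in the denominator. For a constant mixing of the two vector parts of torsion, this is the familiar effect of the Immirzi parameter \cite{PR}. More general eliminations, with constant or scalar-dependent coefficients, are given in \cite{DTV,KSSZ}; at leading order the tensor part of torsion has no source there. We will find that the vector parts are not enough, and that the tensor part supplies exactly the missing term. Couplings of spinors to squared torsion were also considered in \cite{FT}, in a study of the causality of propagating torsion. In our models torsion does not propagate.

For the quantized field we will prove a non-perturbative bound, together with a necessary and sufficient condition for its validity. Bounded interactions of bosons have been studied in \cite{HK,Dyb}. A different approach to four-fermion theories, which keeps an interaction in the ultraviolet by using many flavours and higher derivatives, has been developed in \cite{CL}. We have one flavour and no additional derivatives, and our continuum limit is free.

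In Section II we write the general action and eliminate torsion. In Section III we formulate the uniform criterion, exhibit models that satisfy it and give the classification. Section IV treats the quantized field, and Section V discusses the scope of the results.

\section{Torsion-Gravity with General Dimension-Five Couplings}
We first collect the algebra of torsion and of the spinor bilinears, then list the couplings, and finally solve the torsion equations.

\subsection{The Geometrical Setting}
We use the units and signs of \cite{FVC}, with signature $(+,-,-,-)$ and $\epsilon^{0123}=1$ in an orthonormal frame. A tilde marks Levi--Civita quantities, $\Gamma^i=e^i_\mu\gamma^\mu$, and a dot denotes contraction of all indices. Torsion is decomposed as
\begin{equation}
T_{ijh}=\epsilon_{ijhk}W^k+\tfrac12(V_ig_{jh}-V_jg_{ih})+q_{ijh},
\end{equation}
where the tensor part $q$ has no trace and no completely antisymmetric part.

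In terms of the contorsion $K_{ijh}=\frac12(-T_{ijh}+T_{jhi}-T_{hij})$ and of $T_i=T_{ij}{}^{j}=\frac32V_i$, the curvature scalar is $\tilde R-T_iT^i-K_{hip}K^{iph}$ up to a divergence. For completely antisymmetric torsion $K=-\frac12T$, and the last term equals $-\frac14T_{ijh}T^{ijh}$. For torsion with vanishing cyclic sum $K_{ijh}=T_{jhi}$, and it equals $\frac12T_{ijh}T^{ijh}$. There are no cross terms, so that
\begin{equation}\label{R}
R=\tilde R+\tfrac32W^2-\tfrac32V^2+\tfrac12\,q\cdot q+\text{divergence}.
\end{equation}

Let $\du X$ be the dual of a tensor $X$ on its first, antisymmetric, pair of indices. Duality squares to $-1$ and is symmetric with respect to the dot product. For a complex number $\lambda$ we can therefore set
\begin{equation}
\lambda\circ X=(\re\lambda)X+(\im\lambda)\,\du X,\qquad
\langle X,Y\rangle=X\cdot Y-i\,X\cdot\du Y,
\end{equation}
and $\langle\,,\rangle$ is symmetric and complex-bilinear for this multiplication. Duality exchanges the two conditions that define $q$, and so it commutes with the orthogonal projector $\Pi$ onto the tensor part.

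The bilinears that we need are
\begin{equation}
\Phi=\bar\psi\psi,\qquad \Theta=i\bar\psi\gamma_5\psi,\qquad
S^k=\bar\psi\Gamma^k\gamma_5\psi,\qquad
M^{ij}=\tfrac i2\bar\psi[\Gamma^i,\Gamma^j]\psi,
\end{equation}
and we write $z=\Phi+i\Theta=\rho e^{i\theta}$. A spinor with $\rho\neq0$ has a rest frame in which $\psi=\sqrt\rho\,e^{-i\theta\gamma_5/2}\xi$, where $\xi$ is a unit spinor with $\gamma^0\xi=i\gamma^1\gamma^2\xi=\xi$ \cite{Lou}. In that frame the only independent non-zero components of $S$ and $M$ are
\begin{equation}\label{rest}
S^3=\rho,\qquad M^{12}=\Phi,\qquad M^{03}=\Theta .
\end{equation}
Thus $M=z\circ\Sigma$, where $\Sigma$ is the bivector with $\Sigma^{12}=1$, and we have $S^2=-\rho^2$ and $\langle M,M\rangle=2z^2$.

Now take any bivector $N$ and any vector $Z$, and let $(NZ)_i=N_{ij}Z^j$. The tensor $N_{ij}Z_h$ has square $(N\cdot N)Z^2$. Its trace part has square $\frac23(NZ)^2$, and its completely antisymmetric part has square $\frac13(N\cdot N)Z^2-\frac23(NZ)^2$. By subtraction,
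\begin{equation}\label{proj0}
\Pi(N\otimes Z)\cdot\Pi(N\otimes Z)=\tfrac23(N\cdot N)Z^2 .
\end{equation}
Applying this to $N=\lambda\circ M$ for all $\lambda$, and polarizing in $Z$, we obtain
\begin{equation}\label{proj}
\langle\Pi(M\otimes Z),\Pi(M\otimes Z')\rangle=\tfrac43z^2\,Z\cdot Z' .
\end{equation}

\subsection{The Action}
We consider the dimension-$5$ terms made of one bilinear and two torsions, with no derivatives. Vector bilinears cannot appear, since the total number of indices would be odd.

To count the other terms, note that $V$ and $W$ belong to the Lorentz representation $(\frac12,\frac12)$, and $q$ to $(\frac32,\frac12)\oplus(\frac12,\frac32)$. The symmetric square of $(\frac32,\frac12)$ is $(3,1)\oplus(1,1)\oplus(2,0)\oplus(0,0)$, and the product of the two halves of $q$ contains neither scalars nor bivectors. Hence squared torsion contains five scalars, each of which can multiply $\Phi$ or $\Theta$. It also contains three copies of $(1,0)$, coming from $VW$, $qW$ and $qV$, each of which couples to $M$ with a complex coefficient. The general interaction thus has sixteen real parameters:
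\begin{equation}\label{Lint}
\begin{split}
L_{\rm int}={}&\tfrac32\left(l_1W^2-l_2V^2+2l_3V\cdot W\right)
+\tfrac12\left(l_4\,q\cdot q+l_5\,q\cdot\du q\right)\\
&+\tfrac32q_{ijh}\left[(A\circ M)^{ij}W^h+(B\circ M)^{ij}V^h\right]
+3(C\circ M)^{ij}V_iW_j .
\end{split}
\end{equation}
Here $l_1,\dots,l_5$ are real linear forms in $(\Phi,\Theta)$, and $A$, $B$, $C$ are complex constants. The interaction is parity-even when $l_1,l_2,l_4\propto\Phi$ and $l_3,l_5\propto\Theta$, with $B$ real and $A$, $C$ imaginary.

Adding \eqref{Lint} to the Einstein-Cartan-Dirac Lagrangian and using \eqref{R}, we get
\begin{equation}\label{L}
\begin{split}
\mathcal L&=\Big[\tilde R-\tfrac i2\big(\bar\psi\Gamma^i\tilde D_i\psi-\tilde D_i\bar\psi\Gamma^i\psi\big)+m\Phi+L_T\Big]\sqrt{|g|},\\
L_T&=\tfrac32W^2-\tfrac32V^2+\tfrac12q\cdot q+\tfrac34W\cdot S+L_{\rm int}.
\end{split}
\end{equation}
The sign of $W\cdot S$ depends on orientation conventions and has no effect on the potential derived below. We call a coupling \emph{regular} if the torsion equations have exactly one solution for every value of the spinor.

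\subsection{Elimination of Torsion}
Set
\begin{equation}
\zeta=1+l_4+il_5,\qquad w=z^2/\zeta,\qquad Y=(A\circ M)\otimes W+(B\circ M)\otimes V,
\end{equation}
and suppose at first that $\rho\neq0$ and $\zeta\neq0$. The terms of $L_T$ containing $q$ are $\re[\frac12\zeta\langle q,q\rangle+\frac32\langle q,\Pi Y\rangle]$. They are stationary at
\begin{equation}\label{q}
q=-\tfrac32\,\zeta^{-1}\circ\Pi Y,
\end{equation}
where by \eqref{proj} they take the value $-\frac32\re[w(AW+BV)^2]$. With $F=C\circ M$, what remains is
\begin{equation}
L_T=\tfrac32\left[\lambda_1W^2-\lambda_2V^2+2V\cdot(\lambda_3+F)W\right]+\tfrac34W\cdot S,
\end{equation}
whose coefficients are
\begin{equation}\label{lambda}
\lambda_1=1+l_1-\re(A^2w),\qquad
\lambda_2=1+l_2+\re(B^2w),\qquad
\lambda_3=l_3-\re(ABw).
\end{equation}

The equations for the two vectors are
\begin{equation}\label{VW}
\lambda_2V=(\lambda_3+F)W,\qquad \lambda_1W+(\lambda_3-F)V=-\tfrac14S,
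\end{equation}
and they imply $(\lambda_1\lambda_2+\lambda_3^2-F^2)W=-\frac14\lambda_2S$. In the frame \eqref{rest}, the matrix $F^2$ equals $(\im Cz)^2$ on the plane $03$, which contains $S$, and $-(\re Cz)^2$ on the plane $12$. Whenever the system is non-degenerate we therefore have
\begin{equation}\label{Delta}
W=-\frac{\lambda_2}{4\Delta}S,\qquad
\Delta=\lambda_1\lambda_2+\lambda_3^2-(\im Cz)^2 .
\end{equation}

The terms of $\Delta$ that are quadratic in $w$ combine into
\begin{equation}\label{quartic}
[\re(ABw)]^2-\re(A^2w)\re(B^2w)=[\im(\bar AB)]^2|w|^2 .
\end{equation}
It follows that $P=|\zeta|^2\Delta$ is a polynomial in $(\Phi,\Theta)$ of degree at most four, with $P(0)=1$.

The $16$ components of $q$ contribute a factor $|\zeta|^{16}$ to the determinant of the torsion equations, and \eqref{VW} contributes $\Delta^2(\Delta+|C|^2\rho^2)^2$. Up to a non-zero constant, the full determinant is then
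\begin{equation}
|\zeta|^8P^2\left(P+|C\zeta|^2\rho^2\right)^2 .
\end{equation}
Both the determinant and this expression are polynomials in the spinor and its conjugate, so they agree also when $\rho=0$ or $\zeta=0$. We conclude that \emph{a coupling is regular if and only if $\zeta\neq0$ and $\Delta>0$ on the whole plane $(\Phi,\Theta)$.}

Since torsion is fixed by its own algebraic equations, it can be substituted into the action. At the stationary point $L_T=\frac38W\cdot S$, so every regular coupling gives Einstein-Dirac theory with the potential
\begin{equation}\label{U}
U(\Phi,\Theta)=\frac3{32}\,\frac{\lambda_2\,\rho^2}{\Delta},
\end{equation}
the case $\rho=0$ following by continuity. The matter field equation is
\begin{equation}\label{Dirac}
i\Gamma^i\tilde D_i\psi-m\psi-\mathcal M\psi=0,\qquad
\mathcal M=\partial_\Phi U+i\gamma_5\,\partial_\Theta U .
\end{equation}
Its principal part is the Dirac operator, so propagation is causal. For weak fields $U=\frac3{32}\rho^2+O(\rho^3)$, and \eqref{Dirac} reduces to the Hehl-Datta equation.

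\section{The Effects of Torsion Mixing: uniform renormalizability and classification}
With \eqref{U} at hand, we can ask which couplings make the interaction negligible at short distances for all spinors at once.

\subsection{A Uniform Criterion}
The matrices $\gamma^0$ and $i\gamma^0\gamma_5$ are Hermitian, anticommute and square to one. Hence in every frame $|\mathcal M\psi|=|\nabla U||\psi|$, where $|\psi|^2=\psi^\dagger\psi$ and the gradient is taken in the plane $(\Phi,\Theta)$. We call a regular coupling \emph{uniformly super-renormalizable} if
\begin{equation}\label{mu}
\mu=\sup|\nabla U|<\infty .
\end{equation}
Under the scaling $\psi(x)=\ell^{-3/2}\chi(x/\ell)$, equation \eqref{Dirac} becomes $i\Gamma^i\tilde D_i\chi=\ell(m+\mathcal M)\chi$. Condition \eqref{mu} says that the interaction is then at most $\ell\mu|\chi|$, with no exceptional values of $\chi$.

This condition also controls the solutions. Let $\psi$ be a smooth solution with spatially compact support on a globally hyperbolic spacetime, whose metric may be the one generated by $\psi$ itself. Let $\psi_{\rm free}$ solve the linear equation with the same metric, mass and initial data. Their difference $\delta$ obeys
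\begin{equation}
\tilde\nabla_i(\bar\delta\,\Gamma^i\delta)=2\im(\bar\delta\mathcal M\psi).
\end{equation}
Denote by $\|\cdot\|^2$ the charge on a Cauchy slice, which is conserved for $\psi$, and by $\mathcal N(t)$ the maximum of the lapse on the support of $\psi$. Integration over the slice gives $\frac d{dt}\|\delta\|^2\leq2\mu\mathcal N\|\delta\|\|\psi\|$. Therefore, for as long as the solution exists,
\begin{equation}\label{classical}
\|\psi-\psi_{\rm free}\|(t)\leq\mu\,\|\psi\|\int_0^t\mathcal N\,dt' .
\end{equation}
In flat spacetime the constant $\mu$ is optimal. Indeed, the left side has initial slope $\|\mathcal M\psi\|$, and we can choose data that equal any prescribed constant spinor except in a thin boundary layer. So \eqref{mu} is necessary as well as sufficient for such an estimate.

None of the saturating examples of \cite{FVC} passes this test. Their algebraic dimension-$5$ models contain $l_1$ alone; then $\Delta=1+l_1$ has a zero, and the coupling is not regular. Their curvature coupling $\epsilon R\Phi$ leads to a term $\frac3{16}(\Phi+i\Theta\gamma_5)\psi/(1+\epsilon\Phi)$, which has a pole and is unsuppressed at $\Phi=0$.

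Their higher couplings $k|\Phi|^bW^2$, with $k>0$ and $b>1$, have no pole and give $U=\frac9{32}\rho^2/(3+2k|\Phi|^b)$. But for $m=0$ in flat spacetime they admit the exact solution
\begin{equation}
\psi=\ell^{-3/2}\exp\left(-\frac{3it}{16\ell^3}\right)\xi,\qquad
i\gamma^0\gamma_5\xi=\xi,\qquad|\xi|=1,
\end{equation}
which has $\Phi=0$ and $\Theta=\ell^{-3}$. It changes sign in a time $16\pi\ell^3/3$, much shorter than $\ell$, while the free solution stays constant. This is exactly the behaviour of the minimal theory, however large $b$ may be.

\subsection{A Bounded Potential}
Consider instead the parity-even interaction
\begin{equation}\label{model}
L_{\rm int}=3\beta\,\Theta\,V_kW^k+\tfrac32\alpha\,q_{ijh}\,\du M^{ij}W^h,
\qquad\beta^2>\alpha^2>0,
\end{equation}
which is \eqref{Lint} with $l_3=\beta\Theta$, $A=i\alpha$ and all other couplings zero. Here $\zeta=\lambda_2=1$. The tensor part of torsion adds $\alpha^2(\Phi^2-\Theta^2)$ to $\Delta$, and the trace adds $\beta^2\Theta^2$. Neither contribution is positive definite, but their sum is. The coupling is thus regular, and
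\begin{equation}
U=\frac3{32}\,\frac{\Phi^2+\Theta^2}{1+\alpha^2\Phi^2+(\beta^2-\alpha^2)\Theta^2}.
\end{equation}
Hence \emph{the dimension-$5$ interaction \eqref{model} is uniformly super-renormalizable, and its potential is smooth and bounded.} By \eqref{q}, \eqref{VW} and \eqref{Delta}, all components of torsion in the rest frame of the spinor are bounded too.

For $\beta^2=2\alpha^2$ the potential keeps the chiral symmetry of the minimal theory:
\begin{equation}\label{chiral}
U=\frac3{32}\,\frac{\rho^2}{1+\alpha^2\rho^2},\qquad
|\nabla U|=\frac3{16}\,\frac{\rho}{(1+\alpha^2\rho^2)^2},\qquad
\mu=\frac{9\sqrt3}{256|\alpha|}.
\end{equation}
This model also improves the pointwise scaling. At a fixed $\chi$ with non-zero $\rho$, the interaction is of order $\ell^{10}$ relative to the kinetic term, against order $\ell$ for the dimension-$5$ models of \cite{FVC}. The couplings $|\Phi|^bW^2$ give $\ell^{3b-2}$ away from $\Phi=0$, so they reach this rate only for $b=4$, at mass dimension $14$.

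\subsection{Classification}
We now take $l_4=l_5=0$ and leave the other twelve parameters arbitrary, including the parity-violating ones. \emph{Such a coupling is uniformly super-renormalizable if and only if $B=0$, $l_2=0$ and the quadratic form}
\begin{equation}\label{Q}
Q=l_3^2-\tfrac14l_1^2-(\im Cz)^2-\re(A^2z^2)
\end{equation}
\emph{is positive definite. The potential is then bounded, and it equals}
\begin{equation}\label{Uclass}
U=\frac3{32}\,\frac{\rho^2}{(1+\frac12l_1)^2+Q}.
\end{equation}

If these conditions hold, \eqref{U} reduces to \eqref{Uclass}. The denominator exceeds a positive multiple of $1+\rho^2$, which proves sufficiency. For necessity we use only regularity and the growth bound $U=O(\rho)$, which follows from \eqref{mu}.

First, define $G=\frac12(\lambda_1+\lambda_2)+i\lambda_3$, so that
\begin{equation}
\Delta=|G|^2-\tfrac14(\lambda_1-\lambda_2)^2-(\im Cz)^2 .
\end{equation}
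Regularity implies that $G$ has no zero. Its quadratic part $G_2$ is a real-linear function of $w=z^2$, and \eqref{quartic} gives $|G_2|\geq|\im(\bar AB)||w|$. If $\im(\bar AB)\neq0$, this linear function is invertible. Then $G$ has winding number $\pm2$ on large circles and must vanish somewhere inside them. Hence $\im(\bar AB)=0$.

Next, \eqref{quartic} now shows that the polynomial $\Delta$ has degree at most three. Being positive, it has degree at most two. For large $\rho$, formula \eqref{U} then bounds $|U|$ from below by a positive multiple of $|\lambda_2|$. So $\lambda_2$ has no quadratic part, which means $B=0$. The cubic part of $\Delta$ is now $-l_2\re(A^2z^2)$, and its vanishing requires $A=0$ or $l_2=0$.

Suppose that $A=0$. Since $G=1+\frac12(l_1+l_2)+il_3$ has no zero, the forms $l_1+l_2$ and $l_3$ are linearly dependent, and they vanish on a common line through the origin. On this line $\Delta=1-l_1^2-(\im Cz)^2$, and positivity forces $l_1=l_2=\im Cz=0$ there. Then $U=\frac3{32}\rho^2$ on the line, contradicting the growth bound.

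We are left with $l_2=0$, and thus with \eqref{Uclass}. Suppose that $Q\leq0$ on some line through the origin. Positivity of the denominator forces first $l_1=0$ and then $Q=0$ on that line, and again $U=\frac3{32}\rho^2$ there. So $Q$ is positive definite, and the proof is complete.

The form \eqref{Q} can be positive definite only if $l_3\neq0$ and $A\neq0$, so in this family both mixings of \eqref{model} are necessary. Moreover, when $A=B=0$ the potential does not depend on $l_4$ and $l_5$, and the argument above applies unchanged. Thus, \emph{among all sixteen couplings, uniform super-renormalizability is impossible unless the tensor part of torsion has a source.}

\subsection{Couplings Quadratic in the Tensor Part}
The remaining terms show that the effect needs very little tuning. Of the eight parity-even couplings, $\Phi\,q\cdot q$ must be absent, since otherwise $\zeta$ would have a zero. For the other seven choose
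\begin{equation}
A=i\alpha,\qquad B=\alpha,\qquad l_3=-l_5=\sqrt2\,\alpha\Theta,\qquad l_1=l_2=C=0,
\end{equation}
with $\alpha\neq0$. From \eqref{lambda} we find $\Delta=|1+i\sqrt2\alpha\Theta+\alpha^2w|^2$, and therefore
\begin{equation}
P=\left|1+2\alpha^2\Theta^2+\alpha^2z^2\right|^2\geq(1+\alpha^2\rho^2)^2 .
\end{equation}

The coefficients of the quartic $P$ depend continuously on the couplings. After any sufficiently small change of the seven parameters we thus still have $P\geq\frac12(1+\alpha^2\rho^2)^2$, while $\re\zeta=1$. By \eqref{U}, the potential is a polynomial of degree at most five divided by $P$, so its gradient is bounded. Hence \emph{uniform super-renormalizability holds on a non-empty open set of these seven couplings.}

\section{Removing the Quantum Cut-Off}
So far the spinor has been classical. We now quantize the theory from which torsion has been eliminated, keeping the metric as a background, and show that \eqref{classical} has an operator counterpart.

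Take a finite spatial lattice with spacing $a\leq1$ and cell volume $v=a^3$. Set $\psi(x)=v^{-1/2}c_x$, where $c_x$ consists of four canonical fermion operators. For a lattice spinor $f$ let $c(f)=\sum_xf_x^\dagger c_x$; its operator norm is $\|f\|=(\sum_x|f_x|^2)^{1/2}$. The Hamiltonian is
\begin{equation}
H=H_0+H_I,\qquad H_0=\sum_{x,y}c_x^\dagger h_{xy}c_y,\qquad H_I=\sum_xu_x .
\end{equation}
Here $h$ is any Hermitian matrix. It may depend continuously on time and contain background fields.

The operator $u$ is the potential energy of one cell. It represents the function $U_v(s,p)=vU(s/v,p/v)$ evaluated on $\hat s=c^\dagger\gamma^0c$ and $\hat p=ic^\dagger\gamma^0\gamma_5c$. Since these do not commute, an ordering must be chosen. By an \emph{ordering} we mean a rule
\begin{equation}\label{order}
u=\int U_v\,dE,\qquad \int dE=1,\qquad\int s\,dE=\hat s,\qquad\int p\,dE=\hat p,
\end{equation}
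where $E$ is a finite, compactly supported measure on the plane, independent of $v$, whose values are even Hermitian operators of the cell. We do not require $E$ to be positive.

The basic example is the symmetric ordering $E_0$ of \cite{MH}, which assigns to each pair of eigenvalues $(s,p)$ half the anticommutator of the two spectral projectors. Normal ordering of the Taylor series is not of the form \eqref{order}: it replaces $U$ by a polynomial, and so discards its behaviour at large fields.

Let $\tau_t$ and $\tau_t^0$ be the Heisenberg evolutions generated by $H$ and $H_0$, and define
\begin{equation}
\kappa(u)=\max_{|\xi|=1}\big\|[u,\xi^\dagger c]\big\| .
\end{equation}
This is at most the difference between the extreme eigenvalues of $u$. It is a norm on Hermitian operators modulo the identity, because the fermion operators act irreducibly on the cell.

We have $[H_I,c(f)]=\sum_xR_x$, where $R_x=[u_x,f_x^\dagger c_x]$ is an odd operator of the cell $x$ with $\|R_x\|\leq\kappa|f_x|$. Odd operators with disjoint supports anticommute (see for instance \cite{NSY}), so
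\begin{equation}\label{odd}
\Big(\sum_xR_x\Big)^\dagger\Big(\sum_xR_x\Big)
\leq\sum_{x,y}\{R_x^\dagger,R_y\}
=\sum_x\{R_x^\dagger,R_x\}\leq2\kappa^2\|f\|^2 .
\end{equation}
If $i\dot f_t=hf_t$, then $\tau_t^0(c(f_t))$ is constant, while the derivative of $\tau_t(c(f_t))$ is $i\tau_t([H_I,c(f_t)])$. Integrating and using \eqref{odd}, we obtain
\begin{equation}\label{quantum}
\big\|\tau_t(c(f))-\tau_t^0(c(f))\big\|\leq\sqrt2\,\kappa(u)\,|t|\,\|f\| .
\end{equation}
This is a bound in operator norm, so it holds in every state, and it does not depend on $h$ or on the number of cells. On a curved background, where the cell volumes vary, the same proof applies with the supremum of $\kappa$. Conversely, the derivative at $t=0$, with $f$ supported in one cell, shows that no constant smaller than $\kappa$ can replace $\sqrt2\kappa$.

We can now state the quantum criterion. \emph{For a continuous potential, the constant in \eqref{quantum} is bounded uniformly in the cut-off, for each ordering, if and only if $|U|\leq{\rm const}\,(1+\rho)$.}

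The condition is sufficient because it bounds $U_v$ uniformly on the support of $E$. For necessity, let $D$ be the closed disc of radius $3$, which contains the support of $E_0$. If a real measure $\nu$ on $D$ annihilates the affine functions, then $E_0+\hat s\,\nu$ is an ordering. Comparing it with $E_0$ shows that $\int U_v\,d\nu$ is bounded in $v$. These measures form the dual of the space of continuous functions on $D$ modulo affine functions. By the uniform boundedness principle, $U_v$ is therefore an affine function plus a uniformly bounded remainder. The linear part of the affine function is bounded because $\kappa$ is bounded for $E_0$, and its constant part is bounded because $U_v(0)=vU(0)$. So $U_v$ is uniformly bounded on $D$, and the choice $v=\min(1,1/\rho)$ gives the claim.

In particular, every uniformly super-renormalizable coupling remains so after quantization: over a time $\ell$ the interaction changes the field by $O(\ell)$, however small $a/\ell$ is. For the regular couplings of the twelve-parameter family, the classical and quantum criteria coincide, since the classification used only the growth bound.

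To make the constants explicit, observe that $\hat s=2J_1$ and $\hat p=2J_2$ for an $su(2)$ algebra acting on the cell. In a suitable basis, $\gamma^0$ and $i\gamma^0\gamma_5$ each consist of two copies of a Pauli matrix. The Fock space of each copy contains two even singlets and an odd doublet. The eight odd states of the cell therefore form four doublets, and the eight even states form five singlets and a triplet. Thus
\begin{equation}\label{spectrum}
\hat r=\hat s^2+\hat p^2=4(\mathbf J^2-J_3^2)
\end{equation}
equals $2$ on odd states and takes the values $0,4,8$ on even states. For spin at most one, $\hat s^2$ and $\hat p^2$ commute, and on functions of them $E_0$ is the ordinary functional calculus.

In this ordering, the model \eqref{chiral} has
\begin{equation}\label{explicit}
u=\frac3{32}\,\frac{v\,\hat r}{v^2+\alpha^2\hat r},\qquad
\sqrt2\,\kappa\leq\frac{3\sqrt2\,a^3}{4(a^6+8\alpha^2)}\leq\frac3{16|\alpha|}.
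\end{equation}
For $a^3\gg|\alpha|$ this is the Hehl-Datta interaction. For the couplings $k|\Phi|^bW^2$, by contrast, $u$ vanishes on the singlets and equals $3/(8v)$ on the triplet state with $\hat s=0$. The classical exceptional set then makes $\kappa$ diverge like $a^{-3}$.

We can also determine the continuum limit of the interacting vacuum. Assume that $h$ is static and has no spectrum in $(-m,m)$, with $m>0$. This holds for the Wilson Hamiltonian
\begin{equation}\label{Wilson}
h(k)=\frac1a\sum_{j=1}^3\gamma^0\gamma^j\sin ak_j
+\gamma^0\Big[m+\frac1a\sum_{j=1}^3(1-\cos ak_j)\Big].
\end{equation}
Let $\Omega$ be any normalized ground state of $H$, with energy $\mathcal E$. Let the unit vector $f$ maximize $n=\|c(f)\Omega\|^2$ in the positive spectral subspace of $h$. A maximizer is an eigenvector of this quadratic form, so $(c(f)\Omega,c(hf)\Omega)=n\,f^\dagger hf\geq nm$. Using $[H_0,c(f)]=-c(hf)$ and \eqref{odd}, we find
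\begin{equation}
0\leq\big(c(f)\Omega,(H-\mathcal E)c(f)\Omega\big)\leq-nm+\sqrt{2n}\,\kappa ,
\end{equation}
whence $\sqrt n\leq\sqrt2\kappa/m$. The same argument applies to $c(f)^\dagger$ on the negative subspace. So every normalized annihilation operator of the free theory maps $\Omega$ to a vector of norm at most $\sqrt2\kappa/m$.

Let $\mathcal W_N$ be the expectation in $\Omega$ of a product of $N$ fields $\tau_{t_j}(c(f_j))$ or their adjoints, and let $\mathcal W_N^0$ be the same function for the free lattice vacuum. Replace each field by its free evolution, using \eqref{quantum}, and then put the product in normal order with respect to the free vacuum. The fully contracted terms give $\mathcal W_N^0$. Each remaining term has an annihilation operator on its right or a creation operator on its left. Therefore
\begin{equation}\label{Wightman}
|\mathcal W_N-\mathcal W_N^0|\leq\sqrt2\,\kappa\,\Big(\sum_j|t_j|+\frac{C_N}m\Big)\prod_j\|f_j\|,
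\end{equation}
where $C_N$ depends only on $N$.

For a bounded potential, \eqref{order} gives $\kappa=O(a^3)$ in every ordering. The functions $\mathcal W_N^0$ converge to those of the continuum Dirac field, because \eqref{Wilson} and its spectral projectors converge at each momentum. Hence \emph{for all the models \eqref{Uclass} and all orderings, the vacuum correlation functions of the field have a continuum limit with no counterterms. The limit is the free Dirac field of mass $m$, and the effect of the interaction is $O(a^3)$ uniformly in the volume.}

The minimal theory behaves very differently under the same quantization. There $u=3\hat r/(32a^3)$. By \eqref{spectrum}, $\hat r$ has disjoint spectra on even and odd states, so the commutator with $\hat r$ is invertible on odd operators. Choose odd operators $d$ of the cell with $[\hat r,d]=c$. Then
\begin{equation}
c(f)=\tfrac{32}3a^3\big([H,d(f)]-[H_0,d(f)]\big).
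\end{equation}
The argument of \eqref{odd} gives $\|d(f)\|\leq{\rm const}\,\|f\|$. For \eqref{Wilson} it also gives $\|[H_0,d(f)]\|\leq{\rm const}\,\|f\|/a$, since each term is odd and overlaps with a bounded number of others. Integrating by parts against a smooth, compactly supported function $\eta(t)$, we obtain
\begin{equation}
\Big\|\int\eta(t)\,\tau_t(c(f))\,dt\Big\|
\leq{\rm const}\,\|f\|\int\big(a^2|\eta|+a^3|\dot\eta|\big)\,dt .
\end{equation}
At fixed Newton constant and bare mass, the canonically normalized field of the minimal theory thus tends to zero as a distribution. The two terms \eqref{model} prevent this.

\section{Conclusion}
We have solved the torsion equations for all algebraic dimension-$5$ couplings to a Dirac field, and determined when they are free of poles. Mixing axial torsion with both the trace and the tensor part gives a bounded potential with the usual weak-field limit. The dominance of the kinetic term, obtained in \cite{FVC} by scaling at generic values of the spinor, then holds for every smooth solution of compact spatial support and for every state of the lattice-quantized field. Without the couplings quadratic in the tensor part, the models \eqref{Uclass} are the only ones with this property. With those couplings we have found an open family, but not a complete list.

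The results have definite limits. The classical estimate holds while the solution exists, and we have not proved global regularity; for the cubic Soler equation, blow-up has recently been reported \cite{DZ}. The quantum result uses the full potential in the sense of \eqref{order}, and it does not assert renormalizability order by order in the couplings. Its continuum limit is free, so the torsional interaction survives only at finite cut-off. We have not quantized the metric, and we make no claim about the avoidance of cosmological singularities, which in \cite{FVC} relies on a coupling to curvature that our models do not contain.

\end{document}
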